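\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Div}{div}

\title[Capillary prisms, the torsion function, and the $\pi_2$-systole]{Capillary prisms, the torsion function, and a short proof of the relative $\pi_2$-systole estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Li bounded the relative $\pi_2$-systole of an energy-essential capillary prism of positive scalar curvature in terms of its upper angle $\alpha$. Their bound has order $|\log\alpha|^{-1}$ as $\alpha\to0$. We give a short proof of their theorem, based on one explicit test function built from the torsion function of a capillary disk. The proof does not use the energy-essential hypothesis, and it gives the stronger inequality
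\[
\sys_2(M,\partial_0M,g)\cdot\inf R_g\le 2\pi+4\pi\sin\Big(\frac{2\alpha}{3}-\frac{\pi}{6}\Big),
\]
whose right hand side has order $\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\pi_2$-systole of a closed Riemannian $3$-manifold is the infimum of the areas of its homotopically nontrivial spheres. A positive lower bound on the scalar curvature limits its size: Bray-Brendle-Neves \cite{BBN10} showed that $\sys_2\cdot\inf R_g\le8\pi$, with equality only for quotients of the round cylinder. Xu \cite{Xu25} found that the constant drops by a definite amount on all other topologies. Ambrozio \cite{Amb15} proved a free boundary version of the sharp inequality, and Wang-Xie \cite{WX26} proved a polyhedral one.

He-Li \cite{HL26} recently introduced a local model for the dependence of the systole on the topology. In this model a large fundamental group is replaced by a small dihedral angle. This paper concerns their systole estimate. The Coxeter smoothing theorem in \cite{HL26} is independent of that estimate and is not treated here.

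\subsection{Capillary prisms}

Let $M=D^2\times[-1,1]$, with faces $\partial_\pm M=D^2\times\{\pm1\}$ and $\partial_0M=\partial D^2\times[-1,1]$. For a smooth metric $g$ on $M$, let $\angle_{\pm0}$ be the dihedral angle along the edge $\partial_\pm M\cap\partial_0M$. Mean curvature is the divergence of the outward unit normal.

\begin{definition}[\cite{HL26}]
Let $\alpha\in(0,\frac\pi2]$. We call $(M,g)$ a \emph{capillary prism with angle at most $\alpha$} if all three faces have nonnegative mean curvature, $\angle_{+0}\le\alpha$, and $\angle_{-0}\le\frac\pi2$. Its \emph{relative $\pi_2$-systole} $\sys_2(M,\partial_0M,g)$ is the infimum of the areas of homotopically nontrivial immersions $(D^2,\partial D^2)\to(M,\partial_0M)$.
\end{definition}

For a Caccioppoli set $\Omega\subset M$, let $P(\Omega)$ be its perimeter in the interior of $M$ and let $W(\Omega)$ be the area of its trace on $\partial_0M$. The capillary functional with angle $\theta$ is
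\[
\cA_\theta(\Omega)=P(\Omega)-\cos\theta\,W(\Omega).
\]
It is minimized among sets that contain $\partial_-M$ and avoid $\partial_+M$. He-Li call a prism \emph{energy-essential} when all the minimizers, for all $\theta\in[\alpha,\frac\pi2]$, are connected.

\subsection{Upper bounds for the systole}

Define $\Psi(\alpha)\in(0,1]$ by
\[
\frac1{\Psi(\alpha)}+\log\Psi(\alpha)=1-\frac13\log\sin\alpha.
\]
By \cite[Theorem 1.6]{HL26}, an energy-essential capillary prism with angle at most $\alpha$ and $R_g\ge R_0>0$ satisfies $\sys_2(M,\partial_0M,g)\cdot R_0\le4\pi\Psi(\alpha)$. We prove the following statement, which contains that theorem.

\begin{theorem}\label{thm: main}
Let $\alpha\in(0,\frac\pi2]$ and put $\Theta(\alpha)=\frac12+\sin(\frac{2\alpha}3-\frac\pi6)$. Every capillary prism with angle at most $\alpha$ and $R_g\ge R_0>0$ satisfies
\[
\sys_2(M,\partial_0M,g)\cdot R_0\le4\pi\Theta(\alpha)\le4\pi\Psi(\alpha).
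\]
\end{theorem}

The number $\Theta(\alpha)$ is the root in $(0,1]$ of $x^2(3-2x)=\sin^2\alpha$. As $\alpha\to0$ we have $\Theta(\alpha)\sim\alpha/\sqrt3$, while $\Psi(\alpha)\sim3/|\log\alpha|$. The standard cylindrical blocks of \cite{HL26} have $\sys_2\cdot R_0=4\pi(1-\cos\alpha)$, so the optimal constant has order between $\alpha^2$ and $\alpha$. We do not claim that $\Theta$ is optimal.

The overall plan is that of He-Li, who adapted it from Eichmair-Koerber \cite{EK24} and Bray \cite{Bray97}: minimize $\cA_\theta$ for each $\theta$ and find a mass that is monotone in $\theta$. In \cite{HL26} the minimizers are varied with unit speed, so a lower bound for the length of their boundaries is needed. That bound rests on Hartman's theory of parallel curves and on a $\mu$-bubble estimate for the inradius. The monotonicity is then derived from a viscosity inequality for a free energy profile. Constructing the profile requires smooth compactness of minimizers and a reduction to outermost faces.

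Two observations replace all of these steps.
\begin{enumerate}
\item Minimizers of least volume are nested. We can therefore follow only the component that contains $\partial_-M$, whether or not there are others. It is bounded by a disk $\Sigma$ whose area $a$ is monotone in $\theta$, so it suffices to estimate the derivative of $a$ where it exists.
\item There is a better speed than the constant one. Normalize $R_0=6$, and let $u$ be the torsion function of $\Sigma$, so that $\Delta u=1$ and $u|_{\partial\Sigma}=0$. For $t>0$ consider
\[
f=\bigg(\frac{t^2+(t+1)^2|\nabla u|^2}{1+|\nabla u|^2}\bigg)^{1/2}.
\]
With this speed, Bochner's formula gives an estimate in which the length of $\partial\Sigma$ never appears.
\end{enumerate}
Together they show that $a^2(\pi-a)\sin^2\theta$ is nonincreasing in $\theta$, and the theorem follows. Beyond textbook material, we quote only the regularity of capillary minimizers and the variation formulas. Both are stated in Section \ref{subsection: preliminaries}.

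Several ingredients have precedents. The use of the torsion function in the integrated Bochner formula is due to Reilly \cite{Rei77}, and Proposition \ref{prop: test function} is modeled on Ros's proof of the Heintze-Karcher inequality \cite{Ros87}. Testing a stability inequality with the length of a gradient goes back to Schoen-Yau \cite{SY76}. Ordering capillary minimizers by unions and intersections is a standard device, see \cite[Section 6]{BK18} and \cite{Li26}. Calibration barriers like ours appear in \cite{EK24,Li26}.

\subsection{Organization of the paper}

In Section \ref{section: disks} we construct the capillary disks and derive a differential inequality for their area. In Section \ref{section: inequality} we construct the test function and prove Theorem \ref{thm: main}. Appendix \ref{appendix} compares $\Theta$ with $\Psi$.

\section{Capillary minimal disks and their area}\label{section: disks}

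\subsection{Preliminaries}\label{subsection: preliminaries}

Let $\bar N$ and $\bar H$ be the outward unit normal and the mean curvature of $\partial_0M$. On a compact surface $\Sigma$ we write $K$ for the Gauss curvature, $\nu$ for the outward conormal, and $k$ for the geodesic curvature of $\partial\Sigma$, with $k=1$ for the flat unit disk. Set
\[
Q(f)=\int_\Sigma\big(|\nabla f|^2+(K-3)f^2\big)+\int_{\partial\Sigma}kf^2.
\]
We use two known facts.

\smallskip
\emph{Regularity} (\cite{Tay77,DPM15,DPM17}; see also \cite[Theorem 1.1]{CEL25}). Let $\theta\in(0,\pi)$. Suppose that $\Omega$ locally minimizes $\cA_\theta$ and that its interface stays away from $\partial_\pm M$. Then, up to a null set, $\Omega$ is a compact region of $M$ cut out by a smooth, compact, properly embedded minimal surface. This surface meets $\partial_0M$ at the angle $\theta$, measured inside $\Omega$. We always use this representative.

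\smallskip
\emph{Variation formulas} (\cite{RS97}; for the form given here see \cite[Section 3]{Li20}). Let $\Sigma$ be a component of this surface, with unit normal $N$ pointing out of $\Omega$ and second fundamental form $A$. Given $f\in C^\infty(\Sigma)$, take a vector field $Y$ supported near $\Sigma$ and tangent to $\partial_0M$, with $\langle Y,N\rangle=f$. At time zero along its flow,
\begin{gather}
\cA_\theta'=0,\qquad P'=\cot\theta\int_{\partial\Sigma}f,\label{eq: first variation}\\
\cA_\theta''=\int_\Sigma\Big(|\nabla f|^2+\Big(K-\frac{R_g+|A|^2}2\Big)f^2\Big)+\int_{\partial\Sigma}\Big(k-\frac{\bar H}{\sin\theta}\Big)f^2.\notag
\end{gather}
In particular, if $R_g\ge6$ and $\bar H\ge0$, then
\begin{equation}\label{eq: second variation}
\cA_\theta''\le Q(f).
\end{equation}

It is convenient to make the boundary conditions strict.

\begin{lemma}\label{lem: strict}
The metric of a capillary prism with angle at most $\alpha$ is a smooth limit of metrics for which all faces have positive mean curvature, $\angle_{+0}<\alpha$, and $\angle_{-0}<\frac\pi2$.
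\end{lemma}

\begin{proof}
For $i\in\{-,0,+\}$, let $\rho_i\ge0$ be a smooth function that vanishes exactly on $\partial_iM$ and has $|\nabla\rho_i|=1$ there. The outward normal derivative of $\varphi=\sum_je^{-\Lambda\rho_j}$ on $\partial_iM$ is
\[
\Lambda\Big(1+\sum_{j\ne i}e^{-\Lambda\rho_j}\langle\nabla\rho_i,\nabla\rho_j\rangle\Big).
\]
This is positive for large $\Lambda$, because the two edges are disjoint and $\langle\nabla\rho_i,\nabla\rho_j\rangle>-1$ on $\partial_iM\cap\partial_jM$. So for $\eps>0$ the metric $e^{2\eps\varphi}g$ has the same angles as $g$ and strictly mean convex faces.

Let $r$ and $s$ be the radius and the height on $D^2\times[-1,1]$. Subtract a small positive multiple of $r\partial_r\otimes s\partial_s+s\partial_s\otimes r\partial_r$ from the inverse of the new metric. The faces remain strictly mean convex, and $|dr|$ and $|ds|$ do not change. Hence $\cos\angle_{\pm0}=-\langle dr,\pm ds\rangle/(|dr||ds|)$ strictly increases.
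\end{proof}

The product $\sys_2\cdot\inf R_g$ is scale invariant and continuous in $g$, and $\Theta$ is increasing. So in proving Theorem \ref{thm: main} we may apply Lemma \ref{lem: strict}, rescale, and decrease $\alpha$ slightly. From now on we assume that the faces are strictly mean convex and that
\[
R_g\ge R_0=6,\qquad\angle_{+0}<\alpha<\tfrac\pi2,\qquad\angle_{-0}<\tfrac\pi2.
\]

\subsection{Nested minimizers}

Consider the collars $C_\pm(\eta)=\{\rho_\pm<\eta\}$ and the unit vector fields $Z_\pm=-\nabla\rho_\pm/|\nabla\rho_\pm|$. Fix $\delta>0$ so small that the collars $C_\pm(2\delta)$ are disjoint and that in them
\begin{equation}\label{eq: barrier}
\Div Z_\pm>0,\qquad\langle Z_+,\bar N\rangle\le-\cos\alpha,\qquad\langle Z_-,\bar N\rangle\le0.
\end{equation}
Let $\cF$ be the class of Caccioppoli sets that contain $C_-(\delta)$ and are disjoint from $C_+(\delta)$. We parametrize the angles $\theta\in[\alpha,\frac\pi2)$ by $\tau=\sec\theta\in[\sec\alpha,\infty)$, and write
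\[
J_\tau=\tau\cA_\theta=\tau P-W.
\]
Up to an additive constant, $J_\tau(\Omega)$ is the sum of $(\tau-1)P(\Omega)$ and the full perimeter of $M\setminus\Omega$ in an extension of $M$. Both terms are lower semicontinuous in $L^1$. By BV compactness, the minimizers of $J_\tau$ in $\cF$ form a nonempty compact subset of $L^1$. Let $\Omega_\tau$ be a minimizer of least volume.

\begin{lemma}\label{lem: disk}
The interface of $\Omega_\tau$ is smooth and disjoint from the closures of $C_\pm(\delta)$. Let $U_\tau$ be the component of $\Omega_\tau$ containing $\partial_-M$. Then the interface $\Sigma_\tau$ of $U_\tau$ is a disk, and its area $a(\tau)$ satisfies
\[
\sys_2(M,\partial_0M,g)\le a(\tau)\le\frac{2\pi}3.
\]
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_\tau$. For $\eta\in(\delta,2\delta)$, put $E_+=C_+(\eta)\cap\Omega$ and $E_-=C_-(\eta)\setminus\Omega$. For almost every $\eta$, the divergence theorem and \eqref{eq: barrier} give
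\begin{align*}
\int_{E_+}\Div Z_+&\le P(\Omega;C_+(\eta))-\cH^2(\{\rho_+=\eta\}\cap\Omega)-\cos\theta\,W(E_+)\\
&=\cA_\theta(\Omega)-\cA_\theta(\Omega\setminus E_+)\le0,\\
\int_{E_-}\Div Z_-&\le P(\Omega;C_-(\eta))-\cH^2(\{\rho_-=\eta\}\setminus\Omega)+\cos\theta\,W(E_-)\\
&=\cA_\theta(\Omega)-\cA_\theta(\Omega\cup E_-)\le0.
\end{align*}
So $E_\pm$ are null sets. The interface therefore avoids $C_\pm(2\delta)$, and the regularity theorem applies.

Since $M$ is a ball, each component of $\Sigma_\tau$ separates $U_\tau$ from a region $B\subset M$, and different components give disjoint regions. Each such $B$ contains $\partial_+M$. Otherwise $\Omega\cup B$ would belong to $\cF$ and have smaller $P$ and no smaller $W$. Hence $\Sigma_\tau$ is connected and separates $\partial_-M$ from $\partial_+M$. In particular, $\partial\Sigma_\tau$ separates the two ends of the annulus $\partial_0M$.

Minimality, \eqref{eq: second variation} and the Gauss-Bonnet formula give $0\le Q(1)=2\pi\chi(\Sigma_\tau)-3a(\tau)$. So $\Sigma_\tau$ is a disk of area at most $\frac{2\pi}3$. Its boundary circle is not contractible in $\partial_0M$, which gives the lower bound.
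\end{proof}

\begin{lemma}\label{lem: nested}
If $\sigma\ge\tau$, then $\Omega_\sigma\subset\Omega_\tau$.
\end{lemma}

\begin{proof}
Let $w=W(\Omega_\sigma\setminus\Omega_\tau)\ge0$. By the submodularity of perimeter and the minimality of $\Omega_\tau$,
\[
P(\Omega_\sigma)-P(\Omega_\sigma\cap\Omega_\tau)\ge P(\Omega_\sigma\cup\Omega_\tau)-P(\Omega_\tau)\ge\frac w\tau\ge\frac w\sigma.
\]
Thus $J_\sigma(\Omega_\sigma\cap\Omega_\tau)\le J_\sigma(\Omega_\sigma)$. Since $\Omega_\sigma$ has least volume among the minimizers of $J_\sigma$, the lemma follows.
\end{proof}

\subsection{A differential inequality for the area}

\begin{proposition}\label{prop: differential inequality}
The function $a$ is nonincreasing. If it is differentiable at $\tau$, then every positive $f\in C^\infty(\Sigma_\tau)$ satisfies
\begin{equation}\label{eq: differential inequality}
-\tau(\tau^2-1)\,a'(\tau)\ge2\int_{\partial\Sigma_\tau}f-Q(f).
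\end{equation}
\end{proposition}

\begin{proof}
Fix any $\tau\ge\sec\alpha$ and write $U=U_\tau$. For $\sigma\ge\tau$, set
\[
e(\sigma)=\inf\{J_\sigma(V):V\in\cF,\ V\subset U\},\qquad V_\sigma=\Omega_\sigma\cap U.
\]
By Lemma \ref{lem: nested}, the set $\Omega_\sigma\setminus U$ lies in the other components of $\Omega_\tau$, which have positive distance from $U$. Hence $J_\sigma(V\cup(\Omega_\sigma\setminus U))=J_\sigma(V)+J_\sigma(\Omega_\sigma\setminus U)$ for $V\subset U$, and the minimality of $\Omega_\sigma$ gives $e(\sigma)=J_\sigma(V_\sigma)$. Moreover,
\begin{equation}\label{eq: sandwich}
a(\sigma)\le P(V_\sigma)\le a(\tau).
\end{equation}
The first inequality holds because $U_\sigma$ is a component of $V_\sigma$. The second follows from $J_\sigma(V_\sigma)\le J_\sigma(U)$ and $W(V_\sigma)\le W(U)$. So $a$ is nonincreasing.

Now suppose that $a'(\tau)$ exists. For all $\sigma,\sigma'\ge\tau$,
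\[
e(\sigma')\le J_{\sigma'}(V_\sigma)=e(\sigma)+(\sigma'-\sigma)P(V_\sigma).
\]
Together with \eqref{eq: sandwich}, this shows that $e$ is Lipschitz and that $e'(\sigma)=P(V_\sigma)\ge a(\sigma)$ almost everywhere. Therefore, as $h\searrow0$,
\begin{equation}\label{eq: lower}
e(\tau+h)\ge e(\tau)+\int_\tau^{\tau+h}a=e(\tau)+h\,a(\tau)+\frac{h^2}2a'(\tau)+o(h^2).
\end{equation}

For an upper bound, let $U^\eps$ be the image of $U$ at time $\eps$ under a flow as in Section \ref{subsection: preliminaries}, with normal speed $-f$. Since $f>0$, we have $U^\eps\subset U$ and $U^\eps\in\cF$ for small $\eps>0$. Take $\eps=h\tau^{-1}\cot\theta$. By \eqref{eq: first variation} and \eqref{eq: second variation},
\begin{align*}
e(\tau+h)&\le J_\tau(U^\eps)+hP(U^\eps)\\
&\le e(\tau)+\frac{\tau\eps^2}2Q(f)+h\,a(\tau)-h\eps\cot\theta\int_{\partial\Sigma_\tau}f+O(h^3)\\
&=e(\tau)+h\,a(\tau)-\frac{h^2\cot^2\theta}{2\tau}\Big(2\int_{\partial\Sigma_\tau}f-Q(f)\Big)+O(h^3).
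\end{align*}
Comparing with \eqref{eq: lower} and using $\tan^2\theta=\tau^2-1$, we obtain \eqref{eq: differential inequality}.
\end{proof}

\section{From the angle to the systole}\label{section: inequality}

\subsection{A test function on Riemannian disks}

It remains to make the right hand side of \eqref{eq: differential inequality} large. This is an intrinsic problem, and its solution needs no curvature or stability assumption.

\begin{proposition}\label{prop: test function}
Let $\Sigma$ be a compact Riemannian disk of area $a$. For every $t>0$ there is a positive $f\in C^\infty(\Sigma)$ with
\[
2\int_{\partial\Sigma}f-Q(f)\ge(2t+1)\,a-t^2(2\pi-3a).
\]
\end{proposition}

\begin{proof}
Solve $\Delta u=1$ in $\Sigma$ with $u=0$ on $\partial\Sigma$, and put
\[
z=\frac1{1+|\nabla u|^2},\qquad c=2t+1,\qquad f=\sqrt{t^2+c(1-z)}.
\]
Then $0<z\le1$, $z|\nabla u|^2=1-z$, and $f$ is smooth and positive. At a given point, choose an orthonormal basis with $\nabla u=|\nabla u|e_1$. In this basis
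\[
\nabla^2u=\begin{pmatrix}p&q\\q&1-p\end{pmatrix},\qquad\nabla z=-2z^2|\nabla u|\,(pe_1+qe_2)
\]
for some $p,q\in\R$. Since $f^2\ge c(1-z)$,
\begin{equation}\label{eq: gradient}
|\nabla f|^2=\frac{c^2z^3(1-z)(p^2+q^2)}{f^2}\le c\,z^3(p^2+q^2).
\end{equation}

To handle the curvature terms in $Q$, consider the vector field
\[
X=(\Delta u)\nabla u-\nabla_{\nabla u}\nabla u=|\nabla u|\big((1-p)e_1-qe_2\big),
\]
and let $D=\det\nabla^2u=p-p^2-q^2$. Bochner's formula says that $\Div X=2D-K|\nabla u|^2$. Also $\langle\nabla z,X\rangle=-2z(1-z)D$, and so
\[
\Div(zX)=2z^2D-K(1-z).
\]
On $\partial\Sigma$ we have $\nabla u=u_\nu\nu$ and $\Delta u-\nabla^2u(\nu,\nu)=ku_\nu$. Hence $\langle zX,\nu\rangle=zku_\nu^2=k(1-z)$, and the divergence theorem gives
\begin{equation}\label{eq: Bochner}
\int_\Sigma K(1-z)+\int_{\partial\Sigma}k(1-z)=\int_\Sigma2z^2D.
\end{equation}

By \eqref{eq: gradient}, \eqref{eq: Bochner} and the Gauss-Bonnet formula,
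\[
Q(f)\le t^2(2\pi-3a)+c\int_\Sigma\big(z^3(p^2+q^2)+2z^2D-3(1-z)\big).
\]
Since $\Div(2z\nabla u)=2z-4z(1-z)p$, expanding both sides verifies the identity
\[
z^3(p^2+q^2)+2z^2D-3(1-z)=\Div(2z\nabla u)-1-(2-z)\big((1-zp)^2+z^2q^2\big).
\]
Dropping the squares and integrating, we obtain
\begin{equation}\label{eq: Q bound}
Q(f)\le t^2(2\pi-3a)-ca+2\int_{\partial\Sigma}cz|\nabla u|.
\end{equation}
Finally, $cz|\nabla u|\le f$, because $c-1=2t$ gives
\[
f^2-c^2z^2|\nabla u|^2=t^2+c(1-z)-c^2z(1-z)=\big(t-c(1-z)\big)^2.\qedhere
\]
\end{proof}

\begin{remark}
If $Q\ge0$, then letting $t\to0$ in \eqref{eq: Q bound} and using $2z|\nabla u|\le1$ gives $|\partial\Sigma|\ge|\Sigma|$. Up to scaling, this is the isoperimetric inequality of \cite[Section 3.1]{HL26}. We do not need it.
\end{remark}

\subsection{Proof of Theorem \ref{thm: main}}

Define the mass
\[
m(\tau)=(1-\tau^{-2})\,a(\tau)^2\,\big(\pi-a(\tau)\big),\qquad\tau\ge\sec\alpha.
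\]
Note that $1-\tau^{-2}=\sin^2\theta$, and that $a^2(\pi-a)$ increases from $0$ to $\frac{4\pi^3}{27}$ as $a$ runs over $[0,\frac{2\pi}3]$.

\begin{lemma}\label{lem: mass}
The function $m$ is nonincreasing.
\end{lemma}

\begin{proof}
Wherever $a$ is differentiable, Propositions \ref{prop: differential inequality} and \ref{prop: test function} give
\[
-\tau(\tau^2-1)a'\ge(2t+1)a-t^2(2\pi-3a)\qquad\text{for all }t>0.
\]
The left hand side is finite, so $3a<2\pi$ at such a point. The choice $t=a/(2\pi-3a)$ makes the right hand side equal to $2a(\pi-a)/(2\pi-3a)$. Thus, almost everywhere,
\[
\big(\log(a^2(\pi-a))\big)'=\frac{(2\pi-3a)\,a'}{a(\pi-a)}\le-\frac2{\tau(\tau^2-1)}=-\big(\log(1-\tau^{-2})\big)'.
\]
The function $\log(a^2(\pi-a))$ is nonincreasing in $\tau$. By Lebesgue's theorem on monotone functions, its increment over any compact interval is at most the integral of its derivative. Hence $\log m$ is nonincreasing.
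\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Recall that $R_0=6$, and define $x$ by $\sys_2(M,\partial_0M,g)\cdot R_0=4\pi x$. Lemma \ref{lem: disk} says that $\frac{2\pi}3x\le a(\tau)\le\frac{2\pi}3$. So $x\le1$, and by Lemma \ref{lem: mass},
\[
(1-\tau^{-2})\,\frac{4\pi^3}{27}\,x^2(3-2x)\le m(\tau)\le m(\sec\alpha)\le\frac{4\pi^3}{27}\sin^2\alpha.
\]
Letting $\tau\to\infty$ gives $x^2(3-2x)\le\sin^2\alpha$. By Lemma \ref{lem: elementary}, $x\le\Theta(\alpha)\le\Psi(\alpha)$.
\end{proof}

\appendix

\section{An elementary comparison}\label{appendix}

\begin{lemma}\label{lem: elementary}
Let $\alpha\in(0,\frac\pi2]$ and $x\in[0,1]$. If $x^2(3-2x)\le\sin^2\alpha$, then $x\le\Theta(\alpha)\le\Psi(\alpha)$.
\end{lemma}

\begin{proof}
Write $\Theta=\frac12+\sin\phi$ with $\phi=\frac{2\alpha}3-\frac\pi6\in(-\frac\pi6,\frac\pi6]$. Then $\Theta\in(0,1]$, and
\[
\Theta^2(3-2\Theta)=\tfrac12(1+3\sin\phi-4\sin^3\phi)=\tfrac12(1+\sin3\phi)=\sin^2\alpha.
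\]
Since $y^2(3-2y)$ is strictly increasing on $[0,1]$, we get $x\le\Theta$. Next, the function
\[
G(y)=\frac1y+\log y-1+\frac16\log\big(y^2(3-2y)\big)
\]
satisfies $G(1)=0$ and $G'(y)=-\frac{3(1-y)^2}{y^2(3-2y)}\le0$ on $(0,1]$. So $G(\Theta)\ge0$, that is,
\[
\frac1\Theta+\log\Theta\ge1-\frac13\log\sin\alpha=\frac1\Psi+\log\Psi.
\]
As $\frac1y+\log y$ is strictly decreasing on $(0,1]$, we conclude that $\Theta\le\Psi$.
\end{proof}

\end{document}
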